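\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the exterior Dirichlet problem for\\
Hessian quotient equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D.~Li and Z.~Li on the unique
solvability of the exterior Dirichlet problem for Hessian quotient
equations with prescribed quadratic asymptotics. One explicit formula
gives smooth entire subsolutions which touch the boundary data and
already behave correctly at infinity, so there is no ordinary
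differential equation to solve and no matching of inner and outer
barriers. The solution is the largest entire subsolution below a
quadratic polynomial plus a piecewise harmonic function, and uniqueness
follows by mollification. The proof covers every admissible asymptotic
matrix and gives the remainder $O(|x|^{2-n})$.
\end{abstract}

\section{Introduction}

Let $D\subset\R^n$ be a bounded domain, $n\geq3$, and let
$0\leq l<k\leq n$. This paper concerns the Dirichlet problem in
$\Omega:=\R^n\setminus\ol D$ for the Hessian quotient equation
\begin{equation}\label{eqn.hqe}
\frac{\sigma_k(\lambda(D^2u))}{\sigma_l(\lambda(D^2u))}=1.
\end{equation}
Here $\lambda(M)$ is the vector of eigenvalues of $M$, $\sigma_j$ is
the $j$-th elementary symmetric function, and $\sigma_0=1$. The
Poisson, Hessian and Monge-Amp\`ere equations are the cases with $l=0$,
and $(n,k,l)=(3,3,1)$ gives the special Lagrangian equation
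$\det D^2u=\Delta u$.

Caffarelli and Li \cite{CL03} solved the exterior problem for the
Monge-Amp\`ere equation with $u$ asymptotic to
$\frac12x^TAx+b^Tx+c$ and $c$ large. Bao, Li and Li \cite{BLL14} did
the same for Hessian equations. For \eqref{eqn.hqe}, Dai \cite{Dai11}
treated multiples $A$ of the identity when $k-l\geq3$, and Li and Li
\cite{LL18} treated all positive definite $A$ for which a certain
exponent $m_{k,l}(\lambda(A))$ exceeds $2$. Their subsolution at
infinity comes from a nonlinear ordinary differential equation and from
inequalities between symmetric functions. More recently, Bao and Jiang
\cite{BJ26} reached all admissible $A$ for $l=0$ by working in the
metric of the operator linearized at $A$. With this metric, Liao and
Bao \cite{LB26} obtained classical solutions of \eqref{eqn.hqe} with
remainder $O(|x|^{2-n})$ for $C^{4,\alpha}$ data, allowing also
variable right-hand sides and some nonconvex domains. Lei and Li
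treated quotient equations of mixed type \cite{LL26a} and special
Lagrangian equations \cite{LL26b}.

These proofs assemble a subsolution from pieces built separately near
$\p D$ and near infinity. The shortest such construction we know,
\cite[Section 3]{LL26b}, joins a supremum of quadratic polynomials to a
far-field barrier, and tunes four parameters depending on $c$ so that
the pieces cross in an annulus. A comparison principle and a Perron
theorem for viscosity solutions are then quoted. In the present paper
the single formula \eqref{eqn.w} replaces the pieces and their
matching. Since it is defined on all of $\R^n$, the remaining steps
also become elementary, and we prove them directly. We quote only the
ellipticity and concavity of the operator and classical facts about
harmonic and subharmonic functions.

\medskip

We recall the definitions. Let $S(n)$ be the space of real symmetric
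$n\times n$ matrices, and let $\Gamma_k$ be the component of
$\{\sigma_k>0\}\subset\R^n$ which contains the positive cone. Put
$\mathcal G:=\{M\in S(n):\lambda(M)\in\Gamma_k\}$ and
\[
F(M):=\left(\frac{\sigma_k(\lambda(M))}{\sigma_l(\lambda(M))}\right)
^{\frac1{k-l}}\ \text{ for }M\in\mathcal G,
\qquad F(M):=0\ \text{ otherwise}.
\]
A continuous function $u$ is a \emph{(viscosity) subsolution} of
\eqref{eqn.hqe} if $F(D^2\psi(x_0))\geq1$ whenever a $C^2$ function
$\psi$ touches $u$ locally from above at $x_0$. It is a
\emph{supersolution} if $F(D^2\psi(x_0))\leq1$ whenever $\psi$ touches
$u$ locally from below at $x_0$, and a \emph{solution} if it is both.
A convex $C^2$ domain is \emph{strictly convex} if the principal
curvatures of its boundary are positive. Remark \ref{rmk.conv} checks
these conventions against those of \cite{LL18}.

We shall prove the following.

\begin{theorem}\label{thm.main}
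Let $n\geq3$ and $0\leq l<k\leq n$. Let $D\subset\R^n$ be a bounded
strictly convex domain with $C^2$ boundary, and let
$\varphi\in C^2(\p D)$, $b\in\R^n$ and $A\in\mathcal G$ with
$\sigma_k(\lambda(A))=\sigma_l(\lambda(A))$. There is a constant
$\tilde c$, determined by $n,D,k,l,A,b$ and
$\|\varphi\|_{C^2(\p D)}$, with the following property. For each
$c\geq\tilde c$, equation \eqref{eqn.hqe} has a viscosity solution
$u\in C^0(\ol\Omega)$ in $\Omega$ such that $u=\varphi$ on $\p D$ and
\begin{equation}\label{eqn.asym}
u(x)=\tfrac12x^TAx+b^Tx+c+O(|x|^{2-n})\qquad(|x|\to\infty).
\end{equation}
The solution is unique, even if $O(|x|^{2-n})$ is weakened to $o(1)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm.main} contains \cite[Theorem 1.1]{LL18}. There $A$ is
positive definite and the remainder is $O(|x|^{2-m})$, under the
assumption
\[
m=m_{k,l}(a):=\frac{k-l}{\ol\xi_k-\ul\xi_l}>2,\qquad a:=\lambda(A),
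\]
where $\ol\xi_j$ and $\ul\xi_j$ are the largest and smallest weighted
means of the $n$ numbers $a_i\,\p_i\sigma_j(a)/\sigma_j(a)$. These
numbers sum to $j$ by Euler's identity. Hence $\ol\xi_k\geq k/n$,
$\ul\xi_l\leq l/n$ and $m\leq n$. So $O(|x|^{2-n})$ implies
$O(|x|^{2-m})$, which implies $o(1)$, and both existence and uniqueness
carry over. The wider range of $A$ and the better rate already appear,
for smoother data, in \cite{LB26}; our contribution is the proof.
\end{remark}

Section \ref{sec.prel} normalizes the operator and proves two standard
lemmas. The subsolutions are written down in Subsection
\ref{subsec.sub}, and the theorem is deduced in Subsection
\ref{subsec.proof}.

\section{Preliminary}\label{sec.prel}

\subsection{Notation and normalization}

We write $|M|$ for the operator norm of $M\in S(n)$ and
$DF:=(\p F/\p M_{ij})$. A subsolution in all of $\R^n$ is called
\emph{entire}. About $F$ we use only the following classical facts
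\cite{CNS85,Tru95}.
\begin{itemize}
\item[(F)] $\mathcal G$ is an open convex cone. The function $F$ is
continuous on $S(n)$ and vanishes outside $\mathcal G$. On $\mathcal G$
it is smooth and concave, and $DF$ is positive definite.
\end{itemize}

As in \cite{BJ26,LB26,LL26b}, we adapt the coordinates to the
linearization at $A$. With $P:=DF(A)^{1/2}$, the substitution $x=Py$
replaces $F(M)$ by $F(P^{-1}MP^{-1})$ and $A$ by $PAP$. It preserves
(F), the hypotheses on $D$ and $\varphi$, and the form of
\eqref{eqn.asym}. We may therefore assume from now on that
\[
F(A)=1,\qquad DF(A)=I.
\]
Concavity and Taylor's formula then give a number
$\delta=\delta(n,k,l,A)>0$ such that
\begin{align}
F(A+H)&\leq1+\tr H&&\text{if }A+H\in\mathcal G,\label{eqn.up}\\
F(A+H)&\geq1+\tr H-\frac{|H|^2}{2\delta}&&\text{if }|H|\leq\delta.
\label{eqn.low}
\end{align}
We fix the notation
\[
q(x):=\tfrac12x^TAx+b^Tx,\qquad g:=\varphi-q|_{\p D},\qquad
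s:=\frac{n-2}2,\qquad\ve:=\frac{\delta}{2^{n/2}n}.
\]

\subsection{Some preliminary lemmas}

The first lemma is a version of the boundary barrier of
\cite{CL03,BLL14}.

\begin{lemma}\label{lem.Q}
There is $K>0$, determined by $n,D,k,l,A,b$ and
$\|\varphi\|_{C^2(\p D)}$, such that $|g|\leq K$ and such that for each
$\xi\in\p D$ some $p_\xi\in\R^n$ with $|p_\xi|\leq K$ satisfies
\[
Q_\xi(x):=p_\xi\cdot(x-\xi)+\frac\ve2|x-\xi|^2\leq g(x)-g(\xi)
\qquad\text{for all }x\in\p D.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the outer unit normal of $D$, and extend $g$ to $\R^n$
with $C^2$ norm at most $C(D)\|g\|_{C^2(\p D)}$. There are
$\kappa=\kappa(D)>0$ and a constant $C$ controlled by this norm such
that, for $x,\xi\in\p D$,
\begin{gather*}
\nu(\xi)\cdot(x-\xi)\leq-\kappa|x-\xi|^2,\\
g(x)-g(\xi)\geq Dg(\xi)\cdot(x-\xi)-C|x-\xi|^2.
\end{gather*}
The first inequality holds for $x$ near $\xi$ because the curvatures
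are positive, and for the other pairs by strict convexity and
compactness. The second is Taylor's formula. Now take
$p_\xi:=Dg(\xi)+\kappa^{-1}(C+\ve/2)\nu(\xi)$.
\end{proof}

The second lemma is an easy case of the Bellman principle for convex
equations; see \cite{HL13}.

\begin{lemma}\label{lem.sub}
A supremum of entire subsolutions is an entire subsolution, provided it
is finite and continuous. The convolution of an entire subsolution with
a standard mollifier is an entire subsolution.
\end{lemma}

\begin{proof}
By (F), the set $\{F\geq1\}$ is closed and convex, with smooth boundary
$\{F=1\}$. It is thus the intersection of its tangent half-spaces
\[
\{M:\tr(DF(N)(M-N))\geq0\},\qquad F(N)=1.
\]
Hence a continuous $v$ is a subsolution if and only if, for every such
$N$, the function $v-\frac12x^TNx$ is subharmonic in the viscosity
sense in the variable $DF(N)^{-1/2}x$. Viscosity subharmonicity is
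equivalent to the sub-mean value inequality
\cite[Section 3.2]{Hor94}. That inequality passes to suprema and to
convolutions, and mollifying changes $\frac12x^TNx$ only by a constant.
\end{proof}

\section{Proof of the main theorem}\label{sec.proof}

Put $\tilde c:=K+K^2/(s\ve)$ and fix $c\geq\tilde c$.

\subsection{Construction of the subsolutions}\label{subsec.sub}

The idea is to bend the paraboloid $g(\xi)+Q_\xi$ so that it levels off
at height $c$. For $\xi\in\p D$ define
\begin{equation}\label{eqn.w}
w_\xi(x):=c-d\left(1+\frac{Q_\xi(x)}{sd}\right)^{-s},
\qquad d:=c-g(\xi)\geq\frac{K^2}{s\ve}.
\end{equation}
Up to a translation and scalings, $c-w_\xi$ is the Aubin--Talenti
function $(1+|x|^2)^{-(n-2)/2}$ \cite{Aub76,Tal76}. The point is that
$\Delta w_\xi$ dominates $|D^2w_\xi|^2$ everywhere. An inequality of
this type is used for a different, far-field, barrier in \cite{LL26a}.

\begin{lemma}\label{lem.w}
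The function $w_\xi$ is smooth on $\R^n$, and
\begin{itemize}
\item[(i)] $w_\xi(x)=c+O(|x|^{2-n})$ as $|x|\to\infty$;
\item[(ii)] $w_\xi\leq g$ on $\p D$, with equality at $\xi$;
\item[(iii)] $\Delta w_\xi>0$ and $F(A+D^2w_\xi)>1$ in $\R^n$.
\end{itemize}
\end{lemma}

\begin{proof}
Completing the square gives
\[
T:=1+\frac{Q_\xi}{sd}=\theta+|z|^2,\qquad
z:=\frac{p_\xi+\ve(x-\xi)}{\sqrt{2\ve sd}},\qquad
\theta:=1-\frac{|p_\xi|^2}{2\ve sd}\geq\frac12.
\]
So $w_\xi$ is smooth and (i) holds. Since $T^{-s}\geq1-s(T-1)$, we have
$w_\xi\leq g(\xi)+Q_\xi$, with equality at $\xi$. Thus (ii) follows
from Lemma \ref{lem.Q}.

Next, $Dw_\xi=T^{-n/2}DQ_\xi$, and therefore
\[
H:=D^2w_\xi=\ve T^{-n/2}\Big(I-n\,\frac{z\otimes z}{T}\Big),\qquad
\tr H=n\ve\theta\,T^{-n/2-1}>0.
\]
From $|z|^2\leq T$, $T\geq\theta\geq\frac12$ and
$2^{n/2}n\ve=\delta$ we get
\[
|H|\leq n\ve T^{-n/2}\leq\delta,\qquad
\frac{|H|^2}{\tr H}\leq\frac{n\ve}{\theta}\,T^{1-n/2}\leq\delta.
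\]
Now \eqref{eqn.low} gives $F(A+H)\geq1+\frac12\tr H>1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}\label{subsec.proof}

We run Perron's method on the whole space. Step 1 uses the translation
argument of Walsh \cite{Wal68}, and Step 2 the usual bump construction
\cite[Section 4]{CIL92}.

\begin{proof}[Proof of Theorem \ref{thm.main}]
\emph{Step 1. Definition of $u$.}
Let $h\in C^0(\R^n)$ be harmonic in $D$ and in $\Omega$, with $h=g$ on
$\p D$ and $h\to c$ at infinity. (These are the classical interior and
exterior Dirichlet problems for a $C^2$ boundary. As $n\geq3$, the
Kelvin transform reduces the exterior problem for $h-c$ to an interior
one.) Lemma \ref{lem.w}, the bound $g\leq c$ and the maximum principle
in $D$ and in $\Omega$ give $w_\xi\leq h\leq c$ on $\R^n$. Define
\begin{gather*}
\mathcal S:=\{v\in C^0(\R^n):\ v\leq h,\ q+v
\text{ is an entire subsolution}\},\\
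V:=\sup_{v\in\mathcal S}v,\qquad u:=q+V.
\end{gather*}
Every $w_\xi$ belongs to $\mathcal S$, so
\[
w_\xi\leq V\leq h\leq c\qquad\text{on }\R^n,\text{ for all }\xi\in\p D.
\]
Evaluating at $\xi$ gives $u=\varphi$ on $\p D$, and Lemma
\ref{lem.w}(i) gives \eqref{eqn.asym}.

Since $h$ is uniformly continuous,
$\omega(y):=\sup_x|h(x+y)-h(x)|$ tends to $0$ with $y$. If
$v\in\mathcal S$, then $v(\cdot+y)-\omega(y)\in\mathcal S$, because
$q(\cdot+y)-q$ is affine. Hence $V(x+y)-V(x)\leq\omega(y)$ for all
$x,y$, and $V$ is continuous. By Lemma \ref{lem.sub}, $u$ is an entire
subsolution.

\medskip
\emph{Step 2. $u$ is a supersolution in $\Omega$.}
Suppose that $\psi$ touches $u$ from below at $x_0\in\Omega$ and that
$F(D^2\psi(x_0))>1$. By \eqref{eqn.up}, $\Delta(\psi-q)(x_0)>0$. So
$\psi-q$ cannot touch the harmonic function $h$ from below at $x_0$,
and therefore $V(x_0)<h(x_0)$. Put
\[
\tilde\psi:=\psi+\tau\left(\tfrac12r^2-|x-x_0|^2\right).
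\]
Choose first $\tau>0$ and then $r>0$ so small that
$F(D^2\tilde\psi)>1$, $\tilde\psi<q+h$ and $\psi\leq u$ on
$\ol{B_r(x_0)}$. Then $\tilde\psi<u$ near $\p B_r(x_0)$. Replacing $u$
by $\max\{u,\tilde\psi\}$ in $B_r(x_0)$ thus gives an entire
subsolution which lies below $q+h$ and exceeds $u$ at $x_0$. This
contradicts the definition of $V$, and existence is proved.

\medskip
\emph{Step 3. Uniqueness.}
We claim: \emph{if $u_1$ is an entire subsolution,
$u_2\in C^0(\ol\Omega)$ is a supersolution in $\Omega$, $u_1\leq u_2$
on $\p D$, and $u_1-q$ and $u_2-q$ both tend to $c$ at infinity, then
$u_1\leq u_2$ in $\Omega$.}

Fix $\xi\in\p D$, let $\eta_t$ be a standard mollifier of radius
$t\in(0,1)$, and set
\[
\psi_t:=q+(1-t)\,\eta_t*(u_1-q)+t\,w_\xi .
\]
By Lemma \ref{lem.sub}, Lemma \ref{lem.w}(iii) and concavity,
$F(D^2\psi_t)>1$ on $\R^n$. Also $\psi_t-u_2\to0$ at infinity, and
$\psi_t\to u_1$ uniformly as $t\to0$, since $u_1-q$ and $w_\xi$ are
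bounded and uniformly continuous. If $u_1>u_2$ somewhere, then for
small $t$ the maximum of $\psi_t-u_2$ over $\ol\Omega$ is attained in
$\Omega$. At that point $\psi_t$ minus a constant touches the
supersolution $u_2$ from below, which is impossible. The claim follows.

Now let $u'\in C^0(\ol\Omega)$ be any solution with $u'=\varphi$ on
$\p D$ and $u'-q\to c$. The claim gives $u\leq u'$ in $\Omega$. Extend
$u'$ continuously to $\R^n$ by $u':=u$ in $D$. A function touching $u'$
from above at a point of $\ol D$ also touches $u$ from above there, so
$u'$ is an entire subsolution. A second use of the claim gives
$u'\leq u$ in $\Omega$.
\end{proof}

\begin{remark}\label{rmk.conv}
Our conventions lose nothing in comparison with \cite{LL18}.

(1) In \cite{LL18} test functions touch globally, and those for
supersolutions are $k$-convex throughout $\Omega$. The functions
$\psi_t$ of Step 3 are of this kind, while Step 2 handles all test
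functions. For subsolutions the definitions agree. Indeed, a cutoff
turns a local upper test function into a global one. Moreover, if the
quotient in \eqref{eqn.hqe} is at least $1$ for every upper test
function $\psi$, then adding $\frac t2|x-x_0|^2$ shows that
$\sigma_k(\lambda(D^2\psi(x_0)+tI))\neq0$ for all $t\geq0$, whence
$D^2\psi(x_0)\in\mathcal G$. So the theorem holds with either
definition.

(2) Positive curvature is also the sense in which \cite{LL18} uses
strict convexity. Its Lemma 2.3, with $\varphi=0$ and $A=I$, encloses
$D$ in balls of bounded radius tangent at each boundary point. The mere
absence of segments in $\p D$ would not suffice. To see this, let $k=n$
and $\varphi=-|x'|^2$, where $x=(x',x_n)$, and let $D\subset\{x_n<0\}$
be smooth with boundary $x_n=-|x'|^4$ near $0$. A solution would be
convex on $\{x_n\geq0\}$, so that $u(te_1)+u(-te_1)\geq0$. It would
also be subharmonic, and comparison with a harmonic function, Lipschitz
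up to $\p D$, would give $u(\pm te_1)\leq-t^2+Ct^4<0$ for small $t>0$.
\end{remark}

\end{document}
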